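# Instrumental variables and the choice of hazard scale with competing risk data

Claude

*Autonomous unpublished manuscript*

**Abstract.** On its own, an instrumental variable only bounds the effect of an exposure on a time-to-event outcome. Point estimates usually rest on the further assumption that the hazard difference, or the hazard ratio, is the same across subgroups. We determine how the information in this assumption depends on the scale. Among all contrasts of cause-specific hazards, a homogeneous time-varying effect permits uniformly consistent estimation of counterfactual cumulative incidences if and only if the contrast determines the hazard difference. On the Cox scale the assumption carries no information. For any instrument and any bounded nonnegative exposure, a confidence interval is valid under the time-varying structural Cox model if and only if it is valid with no homogeneity assumption at all. We characterise the link functions with this property. In the same sense, constant hazard ratios given the unmeasured confounder are equivalent to monotonicity of the hazards in the exposure. The results are illustrated with a trial of breast cancer screening.

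*Key words:* Additive hazards; Competing risk; Cox model; Effect homogeneity; Instrumental variable; Partial identification.

## 1 Introduction

An instrumental variable (IV) shifts an exposure, affects the outcome through that exposure only, and shares no unmeasured causes with the outcome. These properties bound the outcome distribution under an intervention on the exposure, but rarely determine it (Balke and Pearl, 1997; Kitagawa, 2021). Most IV analyses therefore add a homogeneity assumption. It states that, on a chosen scale, the effect is not modified by the instrument or by the unmeasured confounders (Hernán and Robins, 2006).

For event times, Robins and Tsiatis (1991) placed this assumption on the time axis. Much later work has placed it on the hazard difference. Tchetgen Tchetgen et al. (2015) did so together with a model for the exposure, which Martinussen et al. (2017) showed to be unnecessary. Martinussen and Vansteelandt (2018) treated competing risks. Their estimator allows arbitrary time-varying effects and needs no model for the exposure, the observed hazards or the unmeasured confounders. Ying and Tchetgen Tchetgen (2023) and Li, Deng and Zhang (2026) developed additive models for time-varying exposures.

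Applied researchers generally prefer hazard ratios, but methods on that scale need more. Martinussen, Sørensen and Vansteelandt (2019) combine a structural Cox model with a model for the observed hazard. Martínez-Camblor et al. (2019) model the exposure and a frailty, and Wang et al. (2023) restrict how the instrument and the confounders interact in determining the exposure. It is natural to ask whether an analysis as free of auxiliary models as the additive one exists for hazard ratios, or on any other hazard scale.

We show that it does not, and we determine what homogeneity of the hazard ratio does deliver.

1. A homogeneous time-varying effect allows uniformly consistent estimation of counterfactual risks exactly when the chosen contrast determines the hazard difference (Proposition 2).
2. Homogeneity of a time-varying hazard ratio adds nothing to the IV assumptions. An explicit condition identifies all link functions for which this happens (Proposition 3).
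3. A constant hazard ratio given the unmeasured confounder is the same assumption as arbitrary effect modification up to that ratio (Proposition 1). When its value is unknown, it adds only monotonicity (Proposition 4).

The closest earlier result that we know of is due to Robins and Rotnitzky (2004). For binary outcomes they showed that structural mean models such as the logistic one, unlike additive and multiplicative ones, have no unbiased estimating functions for a nonzero effect in the presence of continuous covariates. Our results concern all procedures, hold without covariates, and identify the weaker assumption to which the model is equivalent. It is well known that hazard ratios are not collapsible (Martinussen and Vansteelandt, 2013), and that frailty can mimic a changing effect (Hougaard, 1986; Aalen and Hjort, 2002; Post, van den Heuvel and Putter, 2022; Liu, 2026). Proposition 1 builds on Hougaard's positive stable frailty. The other proofs combine the chattering controls of optimal control theory (Warga, 1972) with random mixtures of the kind used by Robins and Ritov (1997).

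Section 2 sets up the models and proves the exact representation result. Section 3 describes what can be learned from a sample on each scale. Section 4 gives a numerical illustration, and Section 5 discusses the scope of the results. The longer proofs are in the Appendix.

## 2 Model specification and identification

Let $T$ be the time to the first of $J\ge1$ competing events, and let $\delta$ be its type. Follow-up ends at $\tau<\infty$. The outcome $Y$ records $(T,\delta)$ if $T\le\tau$, and records survival otherwise. The exposure $X$ takes values in a set $\mathcal X\subset[0,1]$ containing zero, and $Y^x$ is the outcome under exposure $x$. We write $G$ for the instrument, $L$ for measured covariates and $U$ for the confounders. All take values in standard Borel spaces, and $W=(L,G,X,U)$.

A *structure* consists of a distribution for $W$ and two vectors $\lambda(t|w)$ and $\lambda^0(t|w)$. These are the cause-specific hazards of $Y$ and of $Y^0$ given $W=w$. They are integrable on $[0,\tau]$ and coincide when $x=0$. We use $\Lambda_j$, $S$, $f_j=\lambda_jS$ and $F_j$ for cumulative hazards, survival functions, densities and cumulative incidences, with superscript $0$ for $Y^0$. The target is the collection $F^0$ of exposure-free cumulative incidences
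$$
F_j^0(t)=P(T^0\le t,\delta^0=j),\qquad t\le\tau,\quad j=1,\dots,J.
$$
The data are $n$ independent copies of $(L,G,X,Y)$, whose distribution we denote by $P$. Further censoring by a fixed mechanism can only lose information, so our negative results also hold in its presence.

The IV assumptions are commonly stated in one of two ways, and we treat both.

**(S)** There is no $U$ in the structure, and $Y^0$ is independent of $G$ given $L$.

**(U)** The variable $U$, which we take to include $L$, is independent of $G$ given $L$. For every $x\in\mathcal X$, the hazard of $Y^x$ given $W$ is a function $\lambda(t|x,U)$.

Neither version restricts the distribution of the exposure. Given continuous, strictly increasing links $\phi_j:(0,\infty)\to\mathbb R$, homogeneity means that
$$
\phi_j\{\lambda_j(t|w)\}-\phi_j\{\lambda_j^0(t|w)\}=\beta_j(t)\,x,\qquad j=1,\dots,J, \tag{1}
$$
for unknown measurable functions $\beta_j$. Under (U) this is required for all $(x,u)$. Hazards in (1) must be positive, except that for the log link we read (1) as $\lambda_j=\lambda_j^0e^{\beta_j(t)x}$ and allow zeros.

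With (S) and the identity link, (1) is the model of Martinussen and Vansteelandt (2018). With (S) and the log link it is the structural Cox model. With (U) and the log link it is a Cox model given the unmeasured confounder.

The last model looks very restrictive when its coefficients are constant. Compare it with
$$
\lambda_j(t|x,u)=\psi_j(t,u)\exp\{\omega_j(t,u)\beta_jx\},\qquad 0<\omega_j(t,u)\le1, \tag{2}
$$
in which the log hazard ratio varies freely between $0$ and $\beta_j$, over time and across subjects. The following proposition shows that the two models are the same.

**Proposition 1.** *Suppose that (U) and (2) hold. There are a variable $V$, independent of $W$, and functions $\psi_j^*$ such that the hazards*
$$
\psi_j^*(t,U,V)\,e^{\beta_jx},\qquad j=1,\dots,J,
$$
*give the same distribution of $Y^x$ given $W$, for every $x$. This remains true if (2) is replaced by*
$$
\lambda_j(t|x,u)=d_j(t,u)\,z+\int_{(0,\infty)}\frac{z}{c+z}\,\rho_{j,t,u}(dc),\qquad z=e^{\beta_jx}, \tag{3}
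$$
*where $d_j\ge0$ and the $\rho_{j,t,u}$ form a measurable family of measures.*

*Proof.* For $0<\omega<1$,
$$
z^\omega=\frac{\sin\pi\omega}{\pi}\int_0^\infty\frac{z}{c+z}\,c^{\omega-1}\,dc,
$$
so (2) is a special case of (3). Fix $j$ and $u$, drop them from the notation, and put
$$
\Pi_t(y)=\int_0^t\!\!\int e^{-cy}\rho_s(dc)\,ds,\qquad y>0.
$$
Since $e^{-cy}\le\max(1,1/y)/(1+c)$, equation (3) at $x=0$ gives
$$
0\le\Pi_{t'}(y)-\Pi_t(y)\le\max(1,1/y)\int_t^{t'}\lambda(s|0)\,ds,\qquad t\le t'. \tag{4}
$$
Each $\Pi_t$ vanishes at infinity. It is either identically zero or convex with strictly negative derivative.

For $\gamma>0$ let $y(t,\gamma)=\inf\{y>0:\Pi_t(y)\le\gamma\}$. This function starts at zero and is nondecreasing in $t$. To see that it is absolutely continuous, fix $0<\eta<y(\tau,\gamma)$ and let $t_1$ be the first time at which $\Pi_t(\eta)=\gamma$. Suppose that $y=\max\{y(t,\gamma),\eta\}$ is smaller than $y'=\max\{y(t',\gamma),\eta\}$. Then $t'\ge t_1$ and $\Pi_t(y)\le\gamma=\Pi_{t'}(y')$, so
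$$
(y'-y)\,\big|\Pi_{t_1}'\{y(\tau,\gamma)\}\big|\le\Pi_{t'}(y)-\Pi_{t'}(y')\le\Pi_{t'}(y)-\Pi_t(y).
$$
By (4), $\max\{y(\cdot,\gamma),\eta\}$ is absolutely continuous. It differs from $y(\cdot,\gamma)$ by a function of total variation at most $\eta$, so $y(\cdot,\gamma)$ is absolutely continuous too.

Let $\Gamma_1,\Gamma_2,\dots$ be the points of a unit rate Poisson process. Following the series construction of Ferguson and Klass (1972), define
$$
\Psi(t)=\int_0^td(s)\,ds+\sum_iy(t,\Gamma_i).
$$
We have $y(t,\gamma)>y$ exactly when $\gamma<\Pi_t(y)$. Campbell's formula therefore gives, for $z>0$,
$$
-\log Ee^{-z\Psi(t)}=z\int_0^td(s)\,ds+\int_0^\infty ze^{-zy}\Pi_t(y)\,dy
=\int_0^t\Big\{d(s)z+\int\frac{z}{c+z}\rho_s(dc)\Big\}ds.
$$
Letting $z\downarrow0$ shows that $\Psi(\tau)<\infty$ almost surely. A convergent series of nondecreasing absolutely continuous functions is absolutely continuous, so $\Psi$ has a density $\psi^*$. At $z=e^{\beta x}$, the right side above equals $\Lambda(t|x)$.

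Finally, let $V$ consist of $J$ independent Poisson processes, one for each cause, and write $z_j=e^{\beta_jx}$. Given $U=u$, the new density of $Y^x$ at $(t,j)$ is, for almost every $t$,
$$
E\{z_j\psi_j^*(t)e^{-z_j\Psi_j(t)}\}\prod_{k\ne j}Ee^{-z_k\Psi_k(t)}=\lambda_j(t|x,u)\exp\Big\{-\sum_k\Lambda_k(t|x,u)\Big\}.\qquad\Box
$$

For a binary exposure, the statement that every subject has hazard ratio exactly 3 at all times therefore says only that every subject has, at each time, some hazard ratio in $(1,3]$. The observed distribution and the distribution of each $Y^x$ are unchanged by the construction, whatever the instrument and the exposure mechanism.

## 3 Large sample properties

Under (S), a nonadditive model may determine $F^0$ from $P$, but only through features of $P$ that no sample reveals. We therefore work directly with samples.

Call a structure $\sigma$ a *limit* of a model $\mathcal M$ if, for every $n$ and $\varepsilon>0$, there is a family of structures $\sigma_\xi\in\mathcal M$, indexed by a random variable $\xi$, such that
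$$
\|F^0(\sigma_\xi)-F^0(\sigma)\|\le\varepsilon\ \text{ for all }\xi,\qquad d_{TV}\big(E_\xi P_{\sigma_\xi}^n,\,P_\sigma^n\big)\le\varepsilon.
$$
Here $\|\cdot\|$ is the supremum over $t$ and $j$, and $d_{TV}$ is total variation distance.

A closed interval $C_n$ for $F_j^0(t)$ is *valid* under $\mathcal M$ if it has coverage at least $1-\alpha$ under every structure in $\mathcal M$. Every limit $\sigma$ of $\mathcal M$ then satisfies
$$
P_\sigma^n\{F_j^0(t;\sigma)\in C_n\}\ge1-\alpha. \tag{5}
$$
Indeed, $C_n$ comes within $\varepsilon$ of $F_j^0(t;\sigma)$ with probability at least $1-\alpha$ under each $\sigma_\xi$. It does so with probability at least $1-\alpha-\varepsilon$ under $\sigma$, and we let $\varepsilon\downarrow0$. As this holds for each $n$, it also applies to intervals whose coverage is asymptotically uniform. Similarly, a level $\alpha$ test of $\mathcal M$ has power at most $\alpha$ against any limit.

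### 3.1 Only hazard differences allow consistent estimation

A *binary design* has no covariates, $\mathcal X=\{0,1\}$, and a nondegenerate instrument $G\in\{0,1\}$. For such a design write
$$
s_{xg}(t)=P(X=x,T>t\,|\,G=g),\qquad F^j_{xg}(t)=P(X=x,T\le t,\delta=j\,|\,G=g).
$$

We allow much more general scales than those in (1). A *contrast* is any function $\Theta(c,a)$ of two vectors in $(0,\infty)^J$ such that $\Theta(a,a)$ does not depend on $a$. It may combine the causes in any way. It *determines the hazard difference* if $\Theta(c,a)=\Theta(c',a')$ implies $c-a=c'-a'$.

Fix either (S) or (U). Let $\mathcal M_\kappa$ consist of the structures with a binary design in which, at each $t$, the value $\Theta\{\lambda(t|w),\lambda^0(t|w)\}$ is the same for all $w$ with $x=1$, and in which
$$
\kappa\le P(G=1)\le1-\kappa,\qquad \kappa\le\lambda_j,\lambda_j^0\le1/\kappa,\qquad s_{11}(t)-s_{10}(t)\ge\kappa\ \text{ on }[0,\tau].
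$$
These conditions exclude extreme hazards and weak instruments.

**Proposition 2.** *(a) If $\Theta$ determines the hazard difference, there is an estimator such that, for every $\kappa>0$,*
$$
\sup_{\mathcal M_\kappa}E\|\hat F^0-F^0\|\le C_\kappa n^{-1/2}.
$$

*(b) Otherwise there are $\kappa,\Delta>0$ such that, for every $n$ and every estimator,*
$$
\sup_{\mathcal M_\kappa}P^n\big(\|\hat F^0-F^0\|\ge\Delta\big)\ge\tfrac12.
$$

Part (a) is a uniform version of the known additive result. Its estimator substitutes empirical proportions into
$$
e^{B}=\frac{s_{00}-s_{01}}{s_{11}-s_{10}},\qquad
dF_j^0=\frac{s_{11}\,(dF^j_{00}+e^BdF^j_{10})-s_{10}\,(dF^j_{01}+e^BdF^j_{11})}{s_{11}-s_{10}}, \tag{6}
$$
where $B$ is the cumulative all-cause hazard difference. For general designs, see Martinussen and Vansteelandt (2018). Part (b) shows that every other scale fails already in the simplest design.

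The contrast in (1) determines the hazard difference if and only if every $\phi_j$ is affine. To see this, note that the condition forces
$$
\phi_j^{-1}(y+b)-\phi_j^{-1}(y)=\phi_j^{-1}(y)-\phi_j^{-1}(y-b),
$$
and that $\phi_j^{-1}$ is continuous. Additivity is thus needed for the competing causes as well as for the cause of interest.

### 3.2 Scales on which homogeneity carries no information

A model that does not allow consistent estimation might still narrow the bounds. Whether it does is decided by the following property. Call a link $\phi$ *flat* if
$$
\liminf_{h\to\infty}\frac{\phi(Kh)-\phi(h)}{\phi(h)-\phi(0+)}=0\qquad\text{for every }K>1, \tag{7}
$$
where the ratio is zero if $\phi(0+)=-\infty$. The log link is flat. So is every link onto $\mathbb R$, that is, every link that yields a valid hazard for all values of the coefficient.

**Proposition 3.** *(a) Suppose that $\phi_1,\dots,\phi_J$ are flat. Then every structure satisfying (S) is a limit of the model defined by (S) and (1), for any instrument, exposure and covariates. When $\mathcal X=\{0,1\}$, the same holds with (U) in place of (S). In both cases, a confidence interval is valid under the IV assumptions and (1) if and only if it is valid under the IV assumptions alone.*

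*(b) Suppose that some $\phi_k$ is not flat. There is a constant $K\ge1$, depending only on $\phi_k$, such that (1), with either (S) or (U), implies in every binary design that*
$$
F_k^0(t)\le F^k_{00}(t)+s_{10}(0)-e^{-Kt}\big[s_{10}(t)\{s_{00}(t)-s_{01}(t)\}_+\big]^K. \tag{8}
$$

Suppose that everyone with $G=1$ is exposed and that both exposure levels occur when $G=0$. The IV assumptions leave $Y^0$ unrestricted among the exposed with $G=0$, so the first two terms in (8) are the sharp upper bound without homogeneity. The last term is a strict improvement that can be estimated from proportions. Flatness is therefore necessary as well as sufficient for the conclusion of (a).

Propositions 2 and 3 classify all links. For the Box–Cox family $\phi(\lambda)=(\lambda^p-1)/p$, for example, homogeneity gives consistent estimation when $p=1$. It gives no information when $p\le0$, and partial information for every other $p$.

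Part (a) is most severe when $P(X=0)=0$, as for a continuous exposure. Assumption (S) then allows any distribution of $Y^0$ with any observed distribution. By (5), an interval for $F_j^0(t)$, $t>0$, that is valid under the structural Cox model contains each point of $[0,1]$ with probability at least $1-\alpha$. Its expected length is at least $1-\alpha$ at every sample size, however strong the instrument. The exposure distribution is treated as unknown here, and the proof may move an arbitrarily small fraction of subjects to zero exposure.

The mechanism is simple for the log link under (U) with a binary exposure. If a subject's log hazard ratio lies in $[-M,M]$, her unexposed and exposed hazards can be written as
$$
\tfrac12\psi_+\cdot(1,e^{M})+\tfrac12\psi_-\cdot(1,e^{-M}),\qquad\psi_\pm\ge0.
$$
Let the common coefficient alternate rapidly between $M$ and $-M$, and let her baseline hazard alternate with it between $\psi_+$ and $\psi_-$. All subjects now share one hazard ratio at every instant, yet each keeps her own effect on average. If the phase of the alternation is random, a sample cannot detect it. This is impossible on the additive scale, because an average of common differences is again common.

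### 3.3 Constant hazard ratios

We next ask what is gained by taking the Cox coefficients to be constant. Let $\mathcal X=[0,1]$; hazards defined on a finite exposure range can be extended by linear interpolation.

Call a structure *monotone* if it satisfies (U) and, for each cause $j$, the map $x\mapsto\lambda_j(t|x,u)$ is continuous and is either nondecreasing for all $(t,u)$ or nonincreasing for all $(t,u)$. This is a hazard version of monotone treatment response (Manski, 1997). It restricts neither the size, the shape nor the heterogeneity of the effect.

**Proposition 4.** *(a) Every monotone structure is a limit of the Cox model with constant coefficients under (U), and no randomisation over $\xi$ is needed. Hence a confidence interval is valid under that Cox model if and only if it is valid under monotonicity.*

*(b) A monotone structure in which $X$ has no atoms given $(G,L)$ is also a limit of the Cox model with constant coefficients under (S).*

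Part (b) applies to the structural model of Martinussen, Sørensen and Vansteelandt (2019) with a continuous exposure. Any valid improvement on the monotonicity bounds must draw on further assumptions, such as their model for the observed hazard.

## 4 Numerical results

We illustrate the results with the Health Insurance Plan trial of breast cancer screening, which Martinussen and Vansteelandt (2018) also analysed. Table 1 gives the five-year figures, with rounded group sizes, from Freedman (2009, Ch. 1).

*Table 1. Deaths within five years.*

| Group | Women | Breast cancer | Other causes |
|---|---:|---:|---:|
| Invited, attended | 20,200 | 23 | 428 |
| Invited, refused | 10,800 | 16 | 409 |
| Control | 31,000 | 63 | 879 |

By subtraction, the attenders would have had 47 and 470 deaths from the two causes without screening. That comparison needs no homogeneity assumption. We ask instead how many of 31,000 women would die of breast cancer if all were screened. Code the control arm as $G=1$ and lack of screening as $X=1$, so that the target is $31{,}000\,F_1^0(5)$.

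To isolate the role of the scale, we treat the proportions as population values and take the identified hazards to be constant in time. The five-year cumulative hazards of the two causes are then $(0.00115, 0.02143)$ for screened attenders, $(0.00236, 0.02357)$ for unscreened attenders and $(0.00151, 0.03864)$ for refusers. The attenders' hazard ratios are 2.05 and 1.10. Table 2 lists values that a valid interval must contain with probability at least $1-\alpha$, at any sample size.

*Table 2. Breast cancer deaths per 31,000 women under universal screening, assuming (U). The figure without screening is 63.*

| Assumption | Values that cannot be excluded |
|---|---|
| Common hazard differences | 26 |
| Common constant hazard ratios, known to be 2.05 and 1.10 | at least 31 to 39 |
| Common constant hazard ratios, unknown | 23 to 448 |
| Common time-varying hazard ratios, or no homogeneity | 23 to 10,823 |

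The first row follows from (6) and the last from Proposition 3. The second follows from Proposition 1, by letting the refusers' hazard ratios range over $(1,2.05]\times(1,1.10]$.

For the third row, Proposition 4 reduces the problem to monotone structures. Screening must lower both hazards, since any other sign pattern would prevent it from reducing deaths from both causes among attenders. The refusers would therefore have at most $16+409=425$ deaths if screened, which gives the limits 23 and 448. The lower limit is attained by giving refusers zero hazards when screened.

To approach the upper limit, let a refuser's $U$ be a draw from the refusers' outcome distribution, and set all hazards to zero except as follows. If $U=(s,1)$, her cause 1 hazard is $m^2$ after time $s$. If $U=(s,2)$, her cause 1 hazard is $m^2$ after $s+1/m$, and, only when she is unscreened, her cause 2 hazard is $m^2$ after $s$. This structure is monotone. As $m\to\infty$, its observed distribution converges in total variation to the given one, and the target tends to 448. Mixtures give the intermediate values.

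We do not suggest that values near 448 are medically plausible. The calculation shows that proportional hazards does not rule them out, so that assumption does not determine even the sign of the population effect.

## 5 Concluding remarks

The additive scale is often regarded as a technical convenience in IV analyses of event times. The results above show that, among hazard contrasts with unrestricted time-varying effects, it is the only one on which homogeneity alone suffices for uniformly consistent estimation. This does not make additivity true in any given study. An analyst who doubts it, and moves to hazard ratios, needs another source of information.

Several such sources lie outside our negative results. One may restrict the exposure mechanism (Wang et al., 2023), target compliers (Richardson et al., 2017), or assume that the exposure preserves ranks (Robins and Tsiatis, 1991; Beyhum, Florens and Van Keilegom, 2021). One may also restrict the hazards themselves. The structures used for Propositions 2 and 3 vary rapidly in time, and those for Proposition 4(b) vary rapidly in the exposure, so a known smoothness bound would exclude them. The additive estimator needs no such bound. Propositions 1 and 4(a) involve no oscillation of the observed distribution, but they use a frailty that is unbounded and changes over time.

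Taking $J=1$ and letting $T$ be the time to a cause 1 event, set to infinity after a competing event, gives corresponding results for analyses based on that time alone under the subdistribution hazard of Fine and Gray (1999). We have not derived sharp bounds for links that are neither affine nor flat, and Proposition 3(a) does not cover exposures that take both signs.

## Appendix: Proofs of the large sample results

### Preliminaries

Two hazard vectors $\lambda$ and $\lambda'$ give outcome distributions with
$$
d_{TV}\le\sum_j\int_0^\tau|\lambda_j-\lambda_j'|\,dt. \tag{9}
$$
This follows by generating both outcomes from shared Poisson processes with rates $\min(\lambda_j,\lambda_j')$ and separate processes for the excess rates.

We also use the fact that limits are closed under convergence. If each $\sigma_m$ is a limit of $\mathcal M$, $P_{\sigma_m}\to P_\sigma$ in total variation, and $F^0(\sigma_m)\to F^0(\sigma)$ uniformly, then $\sigma$ is a limit of $\mathcal M$.

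Divide $[0,\tau)$ into $N$ cells $[t_k,t_{k+1})$, where $t_k=k\tau/N$. Let $\xi_0,\dots,\xi_{N-1}$ be independent and uniform on $[0,1)$. For $t$ in cell $k$, put
$$
v_\xi(t)=Nt/\tau+\xi_k\pmod 1.
$$

**Lemma 1.** *Let the hazards $\lambda_j(t|w)$ be bounded by $K$ and $K$-Lipschitz in $t$. Let $\ell_j(t,w,v)\ge0$ satisfy $\int_0^1\ell_j(t,w,v)\,dv=\lambda_j(t|w)$, and define*
$$
\lambda_j^\xi(t|w)=\ell_j\{t_k,w,v_\xi(t)\}\qquad\text{for }t\text{ in cell }k.
$$
*(a) The functions $\Lambda_j^\xi$, $S^\xi$ and $F_j^\xi$ differ from $\Lambda_j$, $S$ and $F_j$ by at most $C/N$, where $C$ depends only on $(K,J,\tau)$.*

*(b) Fix $n$ and the distribution of $W$. As $N\to\infty$, the distribution of $(W_i,Y_i)_{i\le n}$ under $\lambda^\xi$, averaged over $\xi$, converges in total variation to its distribution under $\lambda$.*

*Proof.* Within a cell, $v_\xi$ runs once through $[0,1)$. The integral of $\lambda_j^\xi$ over cell $k$ is therefore $\lambda_j(t_k|w)\tau/N$, which proves (a) for $\Lambda_j$ and $S$. For $F_j$, write
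$$
F_j^\xi-F_j=\int(S^\xi-S)\,d\Lambda_j^\xi+\int S\,d(\Lambda_j^\xi-\Lambda_j)
$$
and integrate the last term by parts.

For (b), condition on the $W_i$. The likelihood is a product of $n$ survival factors and one hazard factor for each event. By (a), the survival factors are those under $\lambda$ up to a factor $1+O(1/N)$, uniformly in $\xi$. Distinct event times lie in distinct cells once $N$ is large. Their hazard factors are then independent functions of $\xi$, with means $\lambda_j(t_k|w)\to\lambda_j(t|w)$. The averaged likelihood thus converges almost everywhere to the likelihood under $\lambda$, and Scheffé's lemma applies. $\Box$

### Proof of Proposition 2

*(a)* The hazard difference is a common vector $\beta(t)$. With $B(t)=\sum_j\int_0^t\beta_j$, we have
$$
S^0(t|w)=e^{B(t)x}S(t|w),\qquad f_j^0(t|w)=e^{B(t)x}\{f_j(t|w)-\beta_j(t)xS(t|w)\}.
$$
Under either (S) or (U), $Y^0$ is independent of $G$. Averaging over $W$ given $G=g$ gives
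$$
P(T^0>t)=s_{0g}+e^Bs_{1g},\qquad dF_j^0=dF^j_{0g}+e^B(dF^j_{1g}-s_{1g}\beta_j\,dt),\qquad g=0,1.
$$
Solving for $e^B$ and eliminating $\beta_j$ yields (6).

Let $e_n$ be the largest uniform error in the empirical versions of the $s_{xg}$ and $F^j_{xg}$, with $e_n=1$ if an arm is empty. The Dvoretzky–Kiefer–Wolfowitz inequality gives $Ee_n\le C_\kappa n^{-1/2}$. Where $s_{11}-s_{10}\ge\kappa/2$, the integrands in (6) are Lipschitz functions of the four monotone functions $s_{xg}$. The true integrands therefore have total variation at most $C_\kappa$, and they are estimated to within $C_\kappa e_n$ when $e_n\le\kappa/4$. On that event, integration by parts bounds the error of the plug-in estimator by $C_\kappa e_n$. Truncate the estimator to $[0,1]$, setting it to zero where undefined, and use $P(e_n>\kappa/4)\le4Ee_n/\kappa$.

*(b)* Choose pairs $(c_0,a_0)$ and $(c_1,a_1)$ with the same contrast and with $c_0-a_0\ne c_1-a_1$. For $r\in[0,1]$ define
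$$
\big(\ell(v;r),\ell^0(v;r)\big)=
\begin{cases}
(c_1,a_1),&0\le v<r/2,\\
(c_0,a_0),&r/2\le v<1/2,\\
(c_0,c_0),&1/2\le v<(1+r)/2,\\
(c_1,c_1),&(1+r)/2\le v<1.
\end{cases}
$$
For each $v$, the contrast of this pair does not depend on $r$. The averages of $\ell$ and $\ell^0$ over $v$ are $\bar c$ and $(1-r)\bar a_0+r\bar a_1$, where
$$
\bar c=\tfrac12(c_0+c_1),\qquad\bar a_0=\tfrac12(a_0+c_1),\qquad\bar a_1=\tfrac12(a_1+c_0)\ne\bar a_0.
$$

Define structures $\sigma_0$ and $\sigma_1$ with $P(G=1)=1/2$ and two types of subject. Type A has probability $p$, is always exposed, and has constant exposed and unexposed hazards $(\bar c,\bar a_i)$ in $\sigma_i$. Type C has $X=G$ and hazards $(\bar c,\bar a_0)$. The two structures have the same observed distribution $P$, while $3\Delta:=\|F^0(\sigma_1)-F^0(\sigma_0)\|>0$.

Let $m\le1\le M$ be positive lower and upper bounds for all survival functions and densities whose hazards lie between the smallest and largest coordinates of $a_0,a_1,c_0,c_1$. Fix $p<m/(2M)$. We show that, for small $\kappa$, both structures are limits of $\mathcal M_\kappa$.

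Under (U), give type A the pair above with $r=i$, and type C the pair with $r=0$, both evaluated at $v_\xi(t)$. The contrast is homogeneous, $s_{11}-s_{10}\ge m/2$, and Lemma 1 applies.

Under (S) there are three strata. In arm $G=0$ they are the types A and C. The third, called B, is the whole arm $G=1$. Under $\sigma_i$, stratum B has exposed hazard $\bar c$ and unexposed hazard
$$
\{1-r(t)\}\bar a_0+r(t)\bar a_1,\qquad r(t)=i\,p\,S_A^0(t)/S_B^0(t).
$$
In cell $k$, give A the pair with $r=i$ and B the pair with $r=r(t_k)$, evaluated at $v_\xi(t)$. These are the only exposed strata, so the contrast is homogeneous. Give C the density
$$
f_C^\xi=\big(f_B^{0,\xi}-pf_A^{0,\xi}\big)/(1-p).
$$
Then (S) holds exactly. This density and its survival function lie in $[m/2,2M]$, and $s_{11}-s_{10}\ge m-p\ge m/2$. The structure therefore belongs to $\mathcal M_\kappa$ for a $\kappa$ that does not depend on $N$ or $\xi$.

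By Lemma 1(a), the hazard of C is within $O(1/N)$ of $\ell_C\{t_k,v_\xi(t)\}$, where
$$
\ell_C(t,v)=\frac{\ell^0\{v;r(t)\}S_B^0(t)-p\,\ell^0(v;i)S_A^0(t)}{S_B^0(t)-pS_A^0(t)}.
$$
This function is positive and has average $\bar a_0$ over $v$. Lemma 1 and (9) show that $\sigma_i$ is a limit.

For any estimator, the two events $\{\|\hat F^0-F^0(\sigma_i)\|<3\Delta/2\}$ are disjoint, so one of them has $P^n$-probability at most $1/2$. Apply the definition of a limit to that $\sigma_i$ with $\varepsilon<\Delta/2$. Under some $\sigma_\xi\in\mathcal M_\kappa$, the error is at least $\Delta$ with probability at least $1/2-\varepsilon$. Let $\varepsilon\downarrow0$. $\Box$

### Proof of Proposition 3(a)

*Step 1: reduction to regular structures.* It suffices to consider structures for which, for some $K>1$, all hazards lie in $[1/K,K]$ and are $K$-Lipschitz in $t$. Under (S) we may further assume that
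$$
X\in\{0\}\cup[1/K,1],\qquad P(X=0\,|\,G,L)\ge1/K.
$$

To obtain the last two properties, reset $X$ to zero, and $Y$ to $Y^0$, whenever $X<\varepsilon$ or an independent event of probability $\varepsilon$ occurs. The distribution of $(L,G,Y^0)$ is unchanged, and $P$ changes by at most $\varepsilon+P(0<X<\varepsilon)$.

To regularise the hazards, apply the following Markov kernel to every conditional outcome distribution. Add $N(0,\varepsilon^2)$ noise, modulo $\tau$, to any event time. Then, with probability $\varepsilon$, replace the outcome by a draw from a fixed distribution with constant positive densities and positive survival probability. The new densities are bounded, bounded away from zero and Lipschitz, uniformly in $w$, and hence so are the hazards. A common kernel preserves (S) and (U). As $\varepsilon\to0$, the distributions converge in total variation, by continuity of translation in $L^1$ and dominated convergence.

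*Step 2: a property of flat links.* Fix $0<\eta<1/K$. Apply (7) with $K/\eta$ in place of $K$. For each $j$, this gives $h_j\ge2$ such that
$$
b_j:=K\{\phi_j(Kh_j)-\phi_j(\eta h_j)\}<\phi_j(\eta h_j)-\phi_j(0+).
$$
For $\lambda\in[1/K,K]$ and $x\in[1/K,1]$, it follows that
$$
\phi_j(0+)<\phi_j(h_j\lambda)-b_jx\le\phi_j(\eta h_j).
$$
Hence $a_j(\lambda,x)=\phi_j^{-1}\{\phi_j(h_j\lambda)-b_jx\}$ is well defined and lies in $(0,\eta h_j]$.

*Step 3: the exposed.* Put $I_j^+=[0,1/h_j)$ and $I_j^-=[1/2,1/2+1/h_j)$. For $x>0$ and $t$ in cell $k$, abbreviate $\lambda_j=\lambda_j(t_k|w)$ and $\lambda_j^0=\lambda_j^0(t_k|w)$, and set
$$
\big(\beta_j^\xi(t),\lambda_j^\xi(t|w),\lambda_j^{0,\xi}(t|w)\big)=
\begin{cases}
\big(b_j,\ h_j\lambda_j,\ a_j(\lambda_j,x)\big),&v_\xi(t)\in I_j^+,\\
\big(-b_j,\ a_j(\lambda_j^0,x),\ h_j\lambda_j^0\big),&v_\xi(t)\in I_j^-,\\
(0,\ \eta,\ \eta),&\text{otherwise.}
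\end{cases}
$$
Equation (1) holds exactly. In $L^1[0,\tau]$, the two new hazards are within $2\eta\tau$ of
$$
h_j\lambda_j\,1\{v_\xi(t)\in I_j^+\}\qquad\text{and}\qquad h_j\lambda_j^0\,1\{v_\xi(t)\in I_j^-\}, \tag{10}
$$
respectively. Both hazards in (10) are of the form treated in Lemma 1.

Under (U) with $\mathcal X=\{0,1\}$, use this definition with $x=1$ for every $u$. It specifies both counterfactual hazards as functions of $u$, so (U) holds. Lemma 1 and (9) complete the proof in this case, on choosing first $\eta$ small and then $N$ large.

*Step 4: the unexposed under (S).* Equation (1) does not restrict subjects with $X=0$. We choose their outcome distribution so that (S) holds exactly. Let $m_j(t|l)$ be the original density of $Y^0$ given $(G,L)=(g,l)$, which does not depend on $g$. Define
$$
m_j^\xi(t|l)=
\begin{cases}
h_jm_j(t|l),&v_\xi(t)\in I_j^-,\\
2\eta h_j,&v_\xi(t)\in I_j^+,\\
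2\eta,&\text{otherwise,}
\end{cases}
$$
and, for $w_0=(l,g,0)$,
$$
f_j^\xi(t|w_0)=\frac{m_j^\xi(t|l)-E\{f_j^{0,\xi}(t|W)1(X>0)\,|\,g,l\}}{P(X=0\,|\,g,l)}. \tag{11}
$$
In what follows, the constants in $O(\cdot)$ depend only on $(K,J,\tau)$, and in particular not on $h_j$.

When $v_\xi(t)\notin I_j^-$, the subtracted term in (11) lies between $0$ and $m_j^\xi/2$. So (11) is positive at these times, and its integral over them is at most $4K\eta\tau$.

When $v_\xi(t)\in I_j^-$, Step 3 and Lemma 1(a) give $f_j^{0,\xi}(t|w)=h_j\{f_j^0(t|w)+O(\eta+1/N)\}$ for $x>0$. Since $m_j(t|l)=E\{f_j^0(t|W)\,|\,g,l\}$, we obtain
$$
f_j^\xi(t|w_0)=h_j\{f_j(t|w_0)+O(\eta+1/N)\}.
$$
This is positive for small $\eta$ and large $N$, because $f_j(t|w_0)$ is bounded away from zero.

The times with $v_\xi(t)\in I_j^-$ have total length $\tau/h_j$. Consequently (11) is within $O(\eta+1/N)$, in $L^1$, of the density generated by the second hazard in (10) at $w_0$. That density leaves probability at least $e^{-JK\tau}$ for survival. For small $\eta$ and large $N$, (11) therefore has total mass below one and defines an outcome distribution with positive hazards.

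By construction, the density of $Y^0$ given $(g,l)$ is now $m_j^\xi(t|l)$, so (S) holds. Every conditional outcome distribution is within $O(\eta+1/N)$ in total variation of one generated by (10). By Lemma 1, the error in $F^0$ is $O(\eta+1/N)$. The distance between the averaged sample distribution and $P^n$ is at most $nO(\eta+1/N)+o(1)$ as $N\to\infty$. Choosing $\eta$ and then $N$ shows that the structure is a limit. The statement on confidence intervals follows from (5). $\Box$

### Proof of Proposition 3(b)

Write $\phi=\phi_k$. Since $\phi$ is not flat, $\phi(0+)$ is finite, and we may take it to be zero. Failure of (7) gives $K_0>1$, $c>0$ and $h_0$ such that $\phi(K_0h)\ge(1+c)\phi(h)$ for $h\ge h_0$. By iteration, there is $K\ge1$ with $2\phi(h)\le\phi\{K(1+h)\}$ for all $h>0$.

For any $w$ and $w'$ with exposure 1, equation (1) gives
$$
\phi\{\lambda_k^0(t|w)\}=\phi\{\lambda_k(t|w)\}-\phi\{\lambda_k(t|w')\}+\phi\{\lambda_k^0(t|w')\}\le2\phi\{\lambda_k(t|w)+\lambda_k^0(t|w')\}.
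$$
Hence $\lambda_k^0(t|w)\le K\{1+\lambda_k(t|w)+\lambda_k^0(t|w')\}$, and
$$
1-F_k^0(t|w)\ge e^{-\Lambda_k^0(t|w)}\ge e^{-Kt}\{S(t|w)S^0(t|w')\}^K.
$$
Integrate $w$ over $\{X=1\}$ given $G=0$, and $w'$ over $\{X=1\}$ given $G=1$. Both measures have mass at most one, so Jensen's inequality gives
$$
s_{10}(0)-\{F_k^0(t)-F_{00}^k(t)\}\ge e^{-Kt}\big\{s_{10}(t)\,P(X=1,T^0>t\,|\,G=1)\big\}^K.
$$
The last probability equals $P(T^0>t\,|\,G=0)-s_{01}(t)$, which is at least $s_{00}(t)-s_{01}(t)$. This proves (8). $\Box$

### Proof of Proposition 4

*(a)* Consider a cause whose hazard is nondecreasing in $x$. Extend $\lambda_j(t|\cdot,u)$ to the real line so that it is zero below $-1$, constant on $[-1,0]$ and constant on $[1,\infty)$. For $b>0$ and a standard logistic variable $Z$, put
$$
\lambda_j^b(t|x,u)=E\lambda_j(t\,|\,x-Z/b,u)=\int\frac{e^{bx}}{e^{by}+e^{bx}}\,\lambda_j(t|dy,u).
$$
This has the form (3) with $\beta_j=b$. It is bounded by $\lambda_j(t|1,u)$, and it converges to $\lambda_j(t|x,u)$ for every $x\in[0,1]$ as $b\to\infty$. For a nonincreasing cause, the same construction in the variable $1-x$ gives the form (3) with $\beta_j=-b$.

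By Proposition 1, the hazards $\lambda^b$ give the same $P$ and $F^0$ as a Cox structure with constant coefficients. By (9) and dominated convergence, these converge to the $P$ and $F^0$ of the original structure. Conversely, every Cox structure with constant coefficients under (U) is monotone. The statement on confidence intervals follows from (5).

*(b)* The construction in (a) leaves the distribution of $(L,G,X)$ unchanged. It therefore suffices to start from a Cox structure with constant coefficients under (U). We encode the confounder in the fine digits of the exposure, a device related to that of Shah and Peters (2020).

Let $D$ index the dyadic interval of length $2^{-N}$ that contains $X$. Let $R$ be the conditional distribution function of $X$ given $(G,L,D)$, evaluated at $X$. As there are no atoms, $R$ is uniform given $(G,L,D)$. Choose a measurable map $u(g,l,d,\cdot)$ that carries the uniform distribution to the distribution of $U$ given $(g,l,d)$. With independent uniform variables $\xi_d$, set
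$$
U^\xi=u\big(G,L,D,\ R+\xi_D\bmod1\big).
$$
For each $\xi$, this is a function of $(L,G,X)$, and $(G,L,U^\xi)$ has the distribution of $(G,L,U)$. The hazards $\lambda(t|X,U^\xi)$ and $\lambda(t|0,U^\xi)$ therefore define a structure satisfying (S), with the same Cox coefficients and the same $F^0$.

With probability tending to one as $N\to\infty$, the $n$ subjects have distinct values of $D$. On that event, after averaging over $\xi$, their values of $U^\xi$ are conditionally independent draws from the distribution of $U$ given $(G,L,D)$. The averaged sample distribution is thus within $o(1)$ of $P_N^n$, where $P_N$ has conditional outcome density $E\{f(y|x,U)\,|\,G,L,D\}$ at $X=x$.

The $L^1$ distance between this density and $E\{f(y|X,U)\,|\,G,L,D\}$ is at most
$$
E\sup_{|x-x'|\le2^{-N}}\|f(\cdot|x,U)-f(\cdot|x',U)\|_1,
$$
which tends to zero by (9) and dominated convergence. By martingale convergence, $E\{f(y|X,U)\,|\,G,L,D\}$ tends in $L^1$ to $E\{f(y|X,U)\,|\,G,L,X\}$, the true conditional density. Hence $P_N\to P$ in total variation, and the structure is a limit. $\Box$
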